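\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\td}{\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Best approximations on hypersurfaces]{Osculating lines and best approximations on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove McKinnon's conjecture on curves of best approximation at general rational points of every smooth hypersurface whose dimension is large compared with its degree, over every number field and at every place. The approximation constant is computed from the real osculating lines at the point. The same holds for general complete intersections.
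\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and context}

Let $X\subset\PP^N$ be a smooth variety over a number field $k$, let $v$ be a place of $k$, and let $P\in X(k)$. The \emph{approximation constant} $\alpha(P,X)$ is the infimum of the exponents $\gamma$ for which rational points $x\neq P$ of $X$ can tend to $P$ while $\dist_v(P,x)^\gamma H(x)$ stays bounded (see \S\ref{sec:alpha}). The smaller it is, the better $P$ can be approximated. This paper concerns a conjecture of David McKinnon \cite{M1}, which we quote in the form given in \cite{M2}:
\begin{quote}
If $\alpha(P,X)<\infty$, then there is a curve $C\subset X$ through $P$ with $\alpha(P,C)=\alpha(P,X)$.
\end{quote}
Such a $C$ is a \emph{curve of best approximation}. The conjecture has been studied, in part under Vojta's conjecture, for surfaces \cite{M1,MR2,LMS}, toric varieties \cite{H,MS} and wonderful varieties \cite{MMS}.

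Hypersurfaces are a natural test, because the approach of \cite{LMS} through the minimal model program ends with Mori fiber spaces. The strongest result for them is McKinnon's \cite{M2}: the conjecture holds for smooth cubics that contain a line over $k$, and there $\alpha\in\{1,\frac32,2\}$. His curves come from residual intersections, which are special to degree three. In degree $d\geq4$ we know of no earlier result, except at points on a $k$-line, where $\alpha=1$ and the conjecture is immediate.

If $k$ has a real place, then increasing the dimension does not produce such lines. For even $d$ the hypersurface $x_0^d=x_1^d+\dots+x_N^d$ contains no real line at all. We will see that in large dimension the real places are the only obstruction, and that they determine $\alpha$ exactly.

\subsection{The results}

Let $X\subset\PP^N$ be a smooth complete intersection of degrees $d_1,\dots,d_c\geq2$, and let $d$ be the largest degree. Write $Y_j\subset\PP^{N-1}$ for the scheme of lines through $P$ that meet $X$ with multiplicity at least $j+1$ at $P$. Write $W_j$ for the set of $x\in X\setminus\{P\}$ such that the line $\overline{Px}$ has multiplicity exactly $j$ at $P$. We call $P$ \emph{nondegenerate} if all the $Y_j$ and $W_j$ are smooth of the expected dimension. We call $j\in\{1,\dots,d-1\}$ \emph{admissible} if $W_j$ has a real point at every real place other than $v$ and, when $v$ is real, $Y_j$ has a real point at $v$.

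There is an effective $N_0$, depending only on $d_1,\dots,d_c$, for which we prove the following.
\begin{list}{}{\setlength{\leftmargin}{25pt}\setlength{\itemsep}{3pt}}
\item (Theorem \ref{thm:general}) On every smooth hypersurface, and on a general complete intersection, the points of a dense Zariski open subset are nondegenerate.
\item (Theorem \ref{thm:main}) Let $N\geq N_0$ and let $P$ be nondegenerate. Then McKinnon's conjecture holds at $P$. If at every real place $X$ contains a real line through $P$, then $\alpha(P,X)=1$. Otherwise
$$\alpha(P,X)=1+1/\mu,$$
where $\mu$ is the largest admissible integer, and this value is attained on a rational curve of degree at most $2\mu+2$.
\item (Corollary \ref{cor:Q}) For $k=\QQ$ and $v=\infty$ the formula reads $\alpha(P,X)=m/(m-1)$, where $m\le\infty$ is the largest multiplicity with which a real line meets $X$ at $P$.
\item (Theorem \ref{thm:dense}) Under the same hypotheses, for each admissible $j$ the rational curves with constant $1+1/j$ sweep out a dense subset of $W_j$. In particular the essential approximation constant of $P$ is $2$.
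\end{list}

For $d=3$ these are the values found in \cite{M2}. In degree $d$ each of $1,\frac d{d-1},\dots,\frac43,\frac32,2$ occurs, and the bound $2\mu+2$ cannot be lowered in general (\S\ref{sec:values}).

\medskip
\noindent\emph{Remark.} We do not prove the conjecture in small dimension or at degenerate points. Our $N_0$ is very large, and at degenerate points the formula can fail (\S\ref{sec:degenerate}).
\medskip

The lower bound for $\alpha$ is a Liouville inequality of the kind introduced by McKinnon and Roth \cite{MR2}. The work lies in finding curves that attain it. Ours have two conjugate branches at $P$, a device used for cubics in \cite{MR2,M2}, and they project from $P$ to conics. To construct them we represent prescribed binary forms by the Taylor coefficients of the equations of $X$. Systems of this type were treated with the circle method by Brandes \cite{Bra}; we use the Hasse principle of Browning--Heath-Brown \cite{BHB} and Frei--Madritsch \cite{FM}. The delicate point is real solubility, since the Taylor coefficients may be definite. We obtain real solutions by deforming a pair of complex conjugate lines, in the spirit of Koll\'ar \cite{K}. This is done in \S\ref{sec:rep}, and the curves are assembled in \S\ref{sec:curves}.

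\section{Osculating lines and heights}

\subsection{Notational conventions}

The absolute values $\|\cdot\|_w$ of $k$ are normalized so that the product formula holds without exponents. On vectors we use the maximum norm, and $H(x)=\prod_w\|x\|_w$. Dimension, smoothness and integrality are meant geometrically.

Throughout, $X=\{G^1=\dots=G^c=0\}\subset\PP^N$ is a smooth complete intersection over $k$, with $\deg G^i=d_i\geq2$ and $d=\max d_i$. A pair of indices $(i,a)$ always has the range
$$1\leq i\leq c,\qquad 1\leq a\leq d_i .$$
We choose coordinates $[x_0:y]$, with $y\in\Aff^N$, so that $P=[1:0]$.

\subsection{Approximation constants}\label{sec:alpha}

Near $P$ we may take $\dist_v(P,[1:y])=\|y\|_v$. The constant of a sequence of distinct $k$-points $x_\nu\to P$ is the infimum of the $\gamma$ for which $\dist_v(P,x_\nu)^\gamma H(x_\nu)$ is bounded. For a locally closed $Z\subset X$, we let $\alpha(P,Z)$ be the infimum of the constants of such sequences in $Z(k)$, or $\infty$ if there are none. Pagelot's \emph{essential constant} is the supremum of $\alpha(P,U)$ over dense open subsets $U\subset X$; see \cite{H}. When $\dim X\geq3$, every ample line bundle on $X$ is a power of $\cO(1)$, so nothing is lost by using only the height $H$.

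The same definition applies to algebraic points $\xi$ of $\PP^1$. We need the values \cite[\S\S1--2]{MR1}
\begin{equation}\label{eq:P1}
\alpha(\xi,\PP^1)=1\ \text{ if }\xi\in\PP^1(k),\qquad
\alpha(\xi,\PP^1)=\tfrac12\ \text{ if }\xi\in\PP^1(k_v)\setminus\PP^1(k).
\end{equation}

\subsection{Osculating cones}

Expand the equations at $P$:
$$G^i(x_0,y)=\sum_{a=1}^{d_i}x_0^{d_i-a}F^i_a(y),\qquad \deg F^i_a=a .$$
Then $Y_j=\{F^i_a=0\ \text{for all } a\leq j\}\subset\PP^{N-1}$, and $Y_d$ parametrizes the lines on $X$ through $P$. Put
$$Z_j=\{P\}\cup\{[x_0:y]\in X : [y]\in Y_j\},\qquad W_j=Z_{j-1}\setminus Z_j ,$$
so that $Z_0=X$. If $[x_0:y]\in Z_{d-1}\setminus\{P\}$, the equations $G^i=0$ force $[y]\in Y_d$. Thus
\begin{equation}\label{eq:strata}
X=W_1\sqcup\dots\sqcup W_{d-1}\sqcup Z_{d-1},
\end{equation}
and every point of $Z_{d-1}\setminus\{P\}$ is joined to $P$ by a line on $X$.

\begin{definition}
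An integer $1\leq j\leq d-1$ is \emph{admissible} if $W_j(k_\sigma)\neq\emptyset$ for every real place $\sigma\neq v$, and $Y_j(k_v)\neq\emptyset$ in case $v$ is real.
\end{definition}

The integer $1$ is admissible, because $Y_1$ is a linear space, $W_1$ is dense and open in $X$, and $P$ is a smooth rational point.

\begin{lemma}\label{lem:liouville}
We have $\alpha(P,X)\geq1$ and $\alpha(P,W_j)\geq1+1/j$. If $j$ is not admissible, then $P$ is not a limit of points of $W_j(k)$.
\end{lemma}

\begin{proof}
Let $x=[1:y]\in X(k)$ with $0<\|y\|_v\leq1$. The product formula for a nonzero coordinate of $y$ gives $1\leq\|y\|_vH(x)$, whence the first claim.

Suppose that $x\in W_j$. Then $F^i_j(y)=-\sum_{a>j}F^i_a(y)$, so
\begin{equation}\label{eq:small}
\|F^i_j(y)\|_v\ll\|y\|_v^{j+1}\qquad\text{whenever } d_i\geq j .
\end{equation}
At every other place $\|F^i_j(y)\|_w\leq C_w\max(1,\|y\|_w)^j$, with $C_w=1$ for almost all $w$. Some $F^i_j(y)$ is nonzero, and the product formula for it gives $1\ll\|y\|_v^{j+1}H(x)^j$. This is the second claim.

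Finally, suppose such points tend to $P$. They are real points of $W_j$ at every real place. If $v$ is real, \eqref{eq:small} shows that any limit point of the directions $[y]$ lies in $Y_j(k_v)$. So $j$ is admissible.
\end{proof}

\subsection{Nondegenerate points}

Let $r_j=\sum_i\min(j,d_i)$.

\begin{definition}
The point $P$ is \emph{nondegenerate} if the following hold.
\begin{itemize}
\item[(N1)] For $1\leq j\leq d$, the $r_j$ forms $F^i_a$ with $a\leq j$ have independent differentials at every point of $Y_j$.
\item[(N2)] For $1\leq j\leq d-1$, the $r_j$ forms $G^i$ and $F^i_a$ with $a<\min(j,d_i)$ have independent differentials at every point of $W_j$.
\end{itemize}
\end{definition}

The forms in (N2) cut out $Z_{j-1}$. So the conditions say that the schemes $Y_j$ and $W_j$ are smooth of codimension $r_j$, and they do not depend on the coordinates.

\begin{theorem}\label{thm:general}
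The nondegenerate points of $X$ contain a dense Zariski open subset if
\begin{itemize}
\item[(a)] $X$ is any smooth hypersurface, or
\item[(b)] $X$ is general among complete intersections of its degrees.
\end{itemize}
\end{theorem}

For general hypersurfaces (N1) is known; see \cite[Lemma 2.2]{BCFS}. To treat all smooth hypersurfaces we use the fact that moving the base point differentiates each Taylor coefficient into the next one. This is the technique of Landsberg \cite{L} and Landsberg--Robles \cite{LR}.

\begin{proof}
We work over $\bar k$.

(a) Let $X=\{G=0\}\subset\PP V$, with affine cone $\widehat X$. For linearly independent $p,z\in V$ write
$$G(p+tz)=\sum_{a=0}^df_at^a,\qquad \td G(p+tz)=\sum_{a=0}^{d-1}\gamma_at^a,$$
where $\gamma_a\in V^*$, and put $\gamma_d=0$. Regarding the $f_a$ as functions of $(p,z)$, we have
\begin{equation}\label{eq:diff}
\td f_a(\xi,\eta)=\gamma_a(\xi)+\gamma_{a-1}(\eta),\qquad \gamma_{a-1}(z)=af_a\qquad(1\leq a\leq d).
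\end{equation}
Since $X$ is smooth, $\td G$ vanishes only at the origin. In particular $\gamma_0=\td G(p)$ and $\gamma_{d-1}=\td G(z)$ are nonzero.

For $p=(1,0)$ and $z=(x_0,y)$ we have $f_a\equiv F_a(y)$ modulo $F_1,\dots,F_{a-1}$, and $f_d=G(z)$. Hence the conditions at $[p]\in X$ read as follows.
\begin{itemize}
\item[(N1)] If $f_1=\dots=f_j=0$, then $\gamma_0,\dots,\gamma_{j-1}$ are independent.
\item[(N2)] If $f_1=\dots=f_{j-1}=f_d=0$ and $f_j\neq0$, then $\gamma_0,\dots,\gamma_{j-2},\gamma_{d-1}$ are independent.
\end{itemize}
The pairs $(p,z)$ with $p\in\widehat X$ that violate one of them form a constructible set. Suppose that it contains an irreducible variety $S$ that dominates $\widehat X$, and let $(p,z)$ be a general point of $S$. Let $I$ be the set of $a\geq1$ such that $f_a$ vanishes on $S$. By generic smoothness, every $\xi\in T_p\widehat X=\ker\gamma_0$ lifts to a vector $(\xi,\eta)$ tangent to $S$, and then
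\begin{equation}\label{eq:tangent}
\gamma_a(\xi)+\gamma_{a-1}(\eta)=0\qquad(a\in I).
\end{equation}
Consequently linear relations can be shifted:
\begin{equation}\label{eq:shift}
\sum_{a\in I}\lambda_a\gamma_{a-1}=0\quad\Longrightarrow\quad\sum_{a\in I}\lambda_a\gamma_a\in\langle\gamma_0\rangle .
\end{equation}

Suppose first that (N1) fails along $S$ for the index $j$. Let $m\leq d$ be maximal with $\{1,\dots,m\}\subset I$, so that $m\geq j$. Applying \eqref{eq:shift} repeatedly to a relation among $\gamma_0,\dots,\gamma_{j-1}$ gives $\gamma_m\in\langle\gamma_0,\dots,\gamma_{m-1}\rangle$. If $m<d$, we evaluate on $z$ and find $f_{m+1}=0$ by \eqref{eq:diff}. This contradicts the choice of $m$.

So $m=d$. Let $A$ be the space of polynomials $u_\xi(t)=\sum\gamma_a(\xi)t^a$, for $\xi\in V$. It has dimension less than $d$, since the $\gamma_a$ are dependent. The subspaces
$$A_0=\{u\in A: u(0)=0\},\qquad A'=\{u\in A:\deg u\leq d-2\}$$
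are hyperplanes, since $\gamma_0,\gamma_{d-1}\neq0$. Equation \eqref{eq:tangent} says that $u_\xi=-tu_\eta$. Thus $A_0\subset tA'$, and so $tA'=A_0\subset A$. If $u\in A$ is nonzero of least degree $e$, it follows that $u,tu,\dots,t^{d-1-e}u$ is a basis of $A$. Hence $e>0$, and at a root $t_0$ of $u$ we get $\td G(p+t_0z)=0$. This is impossible. So (N1) holds at a general point.

Now suppose that (N2) fails along $S$ for the index $j$. By (N1) the covectors $\gamma_0,\dots,\gamma_{j-2}$ are independent, so $\gamma_{d-1}=\sum_{a=1}^{j-1}\lambda_a\gamma_{a-1}$, with the $\lambda_a$ not all zero. Since $\gamma_d=0$, \eqref{eq:shift} gives a nontrivial relation among $\gamma_0,\dots,\gamma_{j-1}$, and it must involve $\gamma_{j-1}$. Evaluating on $z$ gives $f_j=0$, a contradiction.

(b) Fix $P$ and choose the forms $F^i_a$ generally. Bertini's theorem gives (N1). The ideal of $Z_{j-1}$ is generated by the $F^i_a$ with $a<\min(j,d_i)$ and the sums $\sum_{a\geq\min(j,d_i)}x_0^{d_i-a}F^i_a$. These are independent general members of linear systems with no base point on $\PP^N\setminus\{P\}$, so Bertini's theorem gives (N2) as well. The nondegenerate pairs $(X,P)$ form a constructible $PGL_{N+1}$-invariant subset of the irreducible variety of all pairs. We have just seen that it is dense, and (b) follows.
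\end{proof}

\section{Representing binary forms}\label{sec:rep}

Let $S_m$ denote the space of forms of degree $m$ in $s,t$. For $e\in\{0,1,2\}$, substitution of binary forms defines a map
$$\Psi_e:S_e^N\longrightarrow T_e:=\bigoplus_{i,a}S_{ea},\qquad y\longmapsto\big(F^i_a(y)\big).$$
Let $K_e\subset S_e^N$ be the cone on which $\td\Psi_e$ is not surjective. Put
$$R=\dim T_2=\sum_id_i(d_i+2),\qquad \Delta=\prod_{i,a}a^{2a+1}.$$
When $e$ is fixed we write $M=(e+1)N$ and $R_e=\dim T_e\leq R$. In this section $P$ is nondegenerate and $N\geq3R+2$.

\subsection{The fibers}

\begin{lemma}\label{lem:crit}
The codimension of $K_e$ is at least $N-2R$.
\end{lemma}

\begin{proof}
Let $f=\sum_i\lambda_iF^i_a$ with $\lambda\neq0$. By (N1), the cone $\{\td f=0\}\subset\Aff^N$ has no nonzero point in common with the cone over $Y_a$. Hence
\begin{equation}\label{eq:sing}
\dim\{\td f=0\}\leq r_a\leq R .
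\end{equation}
For a nonzero functional $\Lambda=(\Lambda^i_a)$ on $T_e$, let $K_\Lambda=\{y:\Lambda\circ\td\Psi_e(y)=0\}$. Let $a$ be the largest degree in which some $\Lambda^i_a$ is nonzero. The $a$-th powers of elements of $S_e$ span $S_{ea}$. So there is $\phi\in S_e$ for which the numbers $\lambda_i=\Lambda^i_a(\phi^a)$ are not all zero. Let $f=\sum\lambda_iF^i_a$.

For each constant vector $\xi\in\Aff^N$, the polynomial $\Lambda(\td\Psi_e(y)(\phi\xi))$ in $y$ vanishes on $K_\Lambda$. It has degree at most $a-1$, and its part of degree $a-1$ is
$$E_\xi(y)=\sum_i\Lambda^i_a\big(\phi\cdot\td F^i_a(y)(\xi)\big).$$
For $u\in\Aff^N$ we have $E_\xi(\phi u)=\td f(u)(\xi)$. If $a=1$, then $\td f$ is a nonzero constant by \eqref{eq:sing}, and $K_\Lambda$ is empty.

If $a>1$, let $K^\infty$ be the cone defined by all the $E_\xi$. It meets the $N$-dimensional subspace $\phi\Aff^N$ in dimension at most $R$, so $\dim K^\infty\leq M-N+R$. The points at infinity of $K_\Lambda$ lie in $\PP K^\infty$, so $\dim K_\Lambda\leq M-N+R$ too. Finally, $K_e$ is the union of the $K_\Lambda$ as $\Lambda$ runs over a projective space of dimension less than $R$.
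\end{proof}

For $g\in T_e$, let $V_g\subset\PP^M$ be defined by the $R_e$ coefficients of the equations $F^i_a(y)=z^ag^i_a$, where $z$ is a new coordinate. The Jacobian of these equations has full rank outside
$$\overline K=\{[y:z]:y\in K_e\},\qquad\text{and}\qquad \dim\overline K\leq M-N+2R\leq M-R_e-2 .$$

\begin{lemma}\label{lem:fibers}
Each $V_g$ is an integral complete intersection. Each fiber $\Psi_e^{-1}(g)$ is integral of dimension $M-R_e$ and is not contained in $K_e$. The map $\Psi_e$ is flat.
\end{lemma}

\begin{proof}
Every component of $V_g$ has dimension at least $M-R_e\geq\dim\overline K+2$. So $V_g$ is a complete intersection and is regular in codimension one. It is therefore normal and connected, hence integral. The section $V_g\cap\{z=0\}$ does not depend on $g$, and $V_0$ is the cone over it. So it has dimension $M-R_e-1$, and $\Psi_e^{-1}(g)$ is a dense open subset of $V_g$. A morphism of smooth varieties whose fibers all have the expected dimension is flat.
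\end{proof}

\subsection{Rational solutions}

We use two known results.
\begin{itemize}
\item There is an effective $\beta=\beta(d,R)$ such that, over any finite extension of any $\QQ_p$, any $R$ forms of degree at most $d$ in more than $\beta$ variables have a nontrivial common zero. This is Brauer's theorem \cite{Br}, combined with Birch's bound for diagonal forms \cite{Bi}, which does not depend on the field.
\item A smooth, geometrically integral projective variety $V$ over a number field satisfies the Hasse principle and weak approximation if $\dim V\geq(\deg V-1)2^{\deg V}-1$ \cite[Theorem 1.4]{FM}.
\end{itemize}
Define
\begin{equation}\label{eq:N0}
N_0=\max\big\{3R+2+(\Delta-1)2^\Delta,\ 2R+\beta+1\big\}.
\end{equation}

\begin{proposition}\label{prop:hasse}
Let $N\geq N_0$ and $g\in T_e(k)$. Suppose that at every real place the fiber $\Psi_e^{-1}(g)$ has a real point outside $K_e$. Then its $k$-points are Zariski dense.
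\end{proposition}

\begin{proof}
Let $B\subsetneq V_g$ be a closed subset containing $V_g\cap\{z=0\}$. A general linear space $\Pi\subset\PP^M$ of dimension $\ell=N-2R-1$ misses $\overline K$. By Bertini's theorem $V=V_g\cap\Pi$ is then a smooth complete intersection, not contained in $B$. Its dimension is at least $N-3R-1$ and its degree is at most $\Delta$.

At each real place, the $\Pi$ that meet $V_g$ transversally at some smooth real point form a nonempty open subset of the real Grassmannian. By weak approximation on the Grassmannian, we can choose a general $\Pi$ over $k$ that lies in all these open sets. Then $V$ has points at the archimedean places. It has points at the finite places because $\ell+1>\beta$. By \cite{FM} it has $k$-points and satisfies weak approximation. So $V(k)$ is Zariski dense in $V$ and is not contained in $B$.
\end{proof}

\subsection{Real solutions}

Fix a real place. Let $\Omega\subset T_2(\RR)$ be the image under $\Psi_2$ of the real points outside $K_2$. It is an open set.

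Suppose that $\Psi_0(u_0)=(\theta^i_a)$ and that $\rho$ is a quadratic form. Then $y=\rho u_0$ represents $(\theta^i_a\rho^a)$, but it is in general a critical point of $\Psi_2$. When $\rho$ is definite, a regular solution can be found instead.

\begin{proposition}\label{prop:real}
Let $u_0\in\RR^N\setminus K_0$, let $\theta^i_a=F^i_a(u_0)$, and let $\rho\in S_2(\RR)$ be positive definite. Then $(\theta^i_a\rho^a)\in\Omega$.
\end{proposition}

\begin{proof}
Write $F^i_a(u+\tau u')=\sum_{b=0}^a\tau^bF^i_{a,b}(u,u')$, so that $F^i_{a,0}(u,u')=F^i_a(u)$. The $F^i_{a,b}$ are the components of $\Psi_1$. Consider
$$E=\Psi_0^{-1}(\theta),\qquad L=\{(u,u'):F^i_a(u)=\theta^i_a,\ F^i_{a,b}(u,u')=0\text{ for }b\geq1\}.$$
Both are integral by Lemma \ref{lem:fibers}. The projection $L\to E$ is onto, since we may take $u'=0$. By generic smoothness there is a dense open $L^0\subset L\setminus K_1$ that maps submersively to $E\setminus K_0$. The real points of $E$ are Zariski dense, because $u_0$ is a smooth real point. We may therefore fix $(u_1,u_1')\in L^0(\CC)$ with $u_1$ real.

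We claim that
\begin{equation}\label{eq:free}
u'\longmapsto\big(F^i_{a,b}(u_1,u')\big)_{b\geq1}\quad\text{is a submersion at }u_1'.
\end{equation}
Indeed, as $(u_1,u_1')\notin K_1$, any prescribed variation of the components with $b\geq1$ is produced by some $(\delta u,\delta u')$ with $\td\Psi_0(u_1)(\delta u)=0$. Subtracting a tangent vector to $L$ with the same $\delta u$, we may assume that $\delta u=0$.

After a real change of the variables $s,t$ we have $\rho=s^2+t^2$. Put $\zeta=(s+t\sqrt{-1})/(s-t\sqrt{-1})$. Every real form of degree $2a$ is uniquely $\rho^a\sum_{|b|\leq a}\kappa_b\zeta^b$ with $\kappa_{-b}=\overline{\kappa_b}$. We use $(\kappa_0,\kappa_1,\dots,\kappa_a)\in\RR\times\CC^a$ as coordinates on $S_{2a}(\RR)$. For real $\epsilon\neq0$, the formula
$$y=\rho\cdot\big(u+\epsilon u'\zeta+\epsilon\overline{u'}\zeta^{-1}\big)$$
is a real linear isomorphism from $\RR^N\times\CC^N$ to $S_2(\RR)^N$.

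In the expansion of $F^i_a(y)/\rho^a$, a term of degree $b+l$ in $u'$ and degree $l$ in $\overline{u'}$ carries the factor $\epsilon^{b+2l}\zeta^b$. So the coordinate $\kappa_b$ of $F^i_a(y)$ equals
$$\epsilon^b\,\Theta^i_{a,b}(\epsilon,u,u'),\qquad \Theta^i_{a,b}=F^i_{a,b}(u,u')+O(\epsilon^2),$$
where $\Theta^i_{a,b}$ is a polynomial in $\epsilon,u,u',\overline{u'}$, real-valued for $b=0$.

Consider the real equations
$$\Theta^i_{a,0}=\theta^i_a,\qquad\Theta^i_{a,b}=0\quad(b\geq1).$$
At $\epsilon=0$ they have the solution $(u_1,u_1')$. Their differential in $(u,u')$ is block triangular there, and it is surjective by \eqref{eq:free} and because $u_1\notin K_0$. By the implicit function theorem, for small $\epsilon\neq0$ they still have a solution with surjective differential. The corresponding real $y$ lies outside $K_2$, and $\Psi_2(y)=(\theta^i_a\rho^a)$.
\end{proof}

\section{Curves of best approximation}\label{sec:curves}

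\subsection{The construction}

By weak approximation there is a nonsquare $D\in k$ that is a square in $k_v$ and is negative at every real place other than $v$. Put
$$Q=s^2-Dt^2 .$$
Fix $1\leq j\leq d-1$. Let $\cH$ be the affine space of tuples $(q,h)$, where
$$q\in S_{2j+2},\qquad h=(h^i_b),\qquad h^i_b\in S_{2b}\quad(0\leq b<d_i-j).$$
Set $h^i_b=0$ for all other $b$. Define $g=g(q,h)\in T_2$ by
\begin{equation}\label{eq:g}
g^i_{j+b}=Q^jh^i_b-q\,h^i_{b-1}\qquad(1\leq j+b\leq d_i).
\end{equation}
In particular $g^i_a=0$ for $a<j$, and $g^i_j=Q^jh^i_0$. The equation $\Psi_2(y)=g(q,h)$ is equivalent to the identities
\begin{equation}\label{eq:factor}
G^i(x_0,y)=(Q^jx_0-q)\sum_bh^i_b\,x_0^{d_i-j-1-b}
\end{equation}
in the indeterminates $x_0,s,t$.

\begin{lemma}\label{lem:curve}
Let $(q,h)\in\cH(k)$, with $q$ prime to $Q$ and some $h^i_0\neq0$. Let $y\in S_2(k)^N$ satisfy $\Psi_2(y)=g(q,h)$. Then
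$$\varphi=[\,q:Q^jy\,]:\PP^1\longrightarrow X$$
is a morphism. Its image $C$ is a $k$-rational curve through $P$ of degree at most $2j+2$, with $C\setminus\{P\}\subset W_j$ and $\alpha(P,C)=1+1/j$.
\end{lemma}

\begin{proof}
At a zero of $Q$ we have $q\neq0$, so $\varphi=P$. At any other point $F^i_a(y)=0$ for $a<j$, and some $F^i_j(y)=Q^jh^i_0$ is nonzero. Putting $x_0=q/Q^j$ in \eqref{eq:factor}, we see that $\varphi$ is defined there and takes its value in $W_j$. Lemma \ref{lem:liouville} now gives $\alpha(P,C)\geq1+1/j$.

Let $\xi=[\sqrt D:1]\in\PP^1(k_v)\setminus\PP^1(k)$. For $\tau\in\PP^1(k)$ near $\xi$,
$$\dist_v(P,\varphi(\tau))\ll\dist_v(\xi,\tau)^j,\qquad H(\varphi(\tau))\ll H(\tau)^{2j+2}.$$
By \eqref{eq:P1}, it follows that $\alpha(P,C)\leq\frac{2j+2}j\cdot\frac12=1+1/j$.
\end{proof}

Each point of $W_j$ gives a degenerate solution of \eqref{eq:factor}. Indeed, let $[\lambda:u]\in W_j$. The polynomial $G^i(x_0,u)$ in $x_0$ has degree at most $d_i-j$ and vanishes at $\lambda$. So it equals $(x_0-\lambda)\sum_b\eta^i_bx_0^{d_i-j-1-b}$ for suitable constants $\eta^i_b$. Then
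\begin{equation}\label{eq:const}
q=\lambda Q^{j+1},\quad h^i_b=\eta^i_bQ^b\qquad\text{satisfy}\qquad g(q,h)=\big(F^i_a(u)Q^a\big)=\Psi_2(Qu).
\end{equation}

For a real place $\sigma$, write $\Omega_\sigma$ for the set $\Omega$ of Proposition \ref{prop:real}.

\begin{lemma}\label{lem:local}
Let $P$ be nondegenerate, let $N\geq3R+2$, and let $j$ be admissible. Then for every real place $\sigma$ the open set $\{(q,h)\in\cH(k_\sigma):g(q,h)\in\Omega_\sigma\}$ is nonempty.
\end{lemma}

\begin{proof}
Suppose first that $\sigma\neq v$. By (N2), the punctured cone over $W_j$ is smooth of dimension $N+1-r_j>2R+1$. It has a real point, so its real points are Zariski dense in some component. Since $\dim K_0\leq2R$, there is a real point $[\lambda:u]\in W_j$ with $u\notin K_0$. The form $Q$ is positive definite at $\sigma$. By Proposition \ref{prop:real}, the tuple \eqref{eq:const} has $g(q,h)\in\Omega_\sigma$.

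Now let $\sigma=v$, where $Q$ is indefinite. By (N1) and the same dimension count, there is a real $u\notin K_0$ with $[u]\in Y_j$. Put $\theta^i_a=F^i_a(u)$, so that $\theta^i_a=0$ for $a\leq j$. Let $\rho=s^2+t^2$ and take
$$q=-\epsilon^{-1}\rho^{j+1},\qquad h^i_b=\epsilon\,\theta^i_{j+b+1}\rho^b\quad(0\leq b<d_i-j).$$
By \eqref{eq:g}, $g^i_a(q,h)=\theta^i_a\rho^a+O(\epsilon)$ for all $(i,a)$. The limit as $\epsilon\to0$ lies in the open set $\Omega_v$, by Proposition \ref{prop:real}. So $g(q,h)\in\Omega_v$ for small $\epsilon\neq0$.
\end{proof}

\subsection{Results}

Recall the bound $N_0$ of \eqref{eq:N0}, which depends only on $d_1,\dots,d_c$.

\begin{theorem}\label{thm:dense}
Let $N\geq N_0$, let $P\in X(k)$ be nondegenerate, and let $j$ be admissible. Let $B\subset X$ be a closed subset that does not contain $W_j$. Then there is a $k$-rational curve $C\not\subset B$ through $P$, of degree at most $2j+2$, with
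$$C\setminus\{P\}\subset W_j\qquad\text{and}\qquad\alpha(P,C)=1+1/j .$$
In particular, the essential constant of $P$ is $2$.
\end{theorem}

\begin{proof}
Let
$$\cM=\{(q,h,y)\in\cH\times S_2^N:\Psi_2(y)=g(q,h)\}.$$
Let $\cM^0\subset\cM$ be the open subset on which the vector $(q(1,0),y(1,0))$ is nonzero and represents a point outside $B$. Since $Q(1,0)=1$, the solution \eqref{eq:const} attached to a geometric point of $W_j\setminus B$ lies in $\cM^0$. So $\cM^0$ is nonempty. The projection $\cM\to\cH$ is a base change of $\Psi_2$, hence flat. The image of $\cM^0$ is therefore a dense open subset $\cH^0\subset\cH$.

By Lemma \ref{lem:local} and weak approximation on $\cH$, there is $(q,h)\in\cH^0(k)$ such that $q$ is prime to $Q$, some $h^i_0$ is nonzero, and $g(q,h)\in\Omega_\sigma$ for every real $\sigma$. By Proposition \ref{prop:hasse}, the fiber of $\cM^0$ over $(q,h)$ contains a $k$-point $y$. Lemma \ref{lem:curve} gives the curve, and $\varphi([1:0])\notin B$.

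For the last statement take $j=1$. Every dense open $U\subset X$ contains all but finitely many points of one of these curves, so $\alpha(P,U)\leq2$. On the other hand $\alpha(P,W_1)\geq2$ by Lemma \ref{lem:liouville}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be a number field and $v$ a place of $k$. Let $X\subset\PP^N_k$ be a smooth complete intersection with $N\geq N_0$, and let $P\in X(k)$ be nondegenerate.
\begin{itemize}
\item[(a)] If $Y_d(k_\sigma)\neq\emptyset$ for every real place $\sigma$, then $\alpha(P,X)=1$, and this value is attained on a $k$-line.
\item[(b)] Otherwise $\alpha(P,X)=1+1/\mu$, where $\mu$ is the largest admissible integer. This value is attained on a $k$-rational curve of degree at most $2\mu+2$.
\end{itemize}
In both cases McKinnon's conjecture holds at $P$.
\end{theorem}

\begin{proof}
(a) By (N1), the nonzero points of $\Psi_0^{-1}(0)$ lie outside $K_0$. Proposition \ref{prop:hasse} with $e=0$ and $g=0$ gives a point of $Y_d(k)$, that is, a $k$-line on $X$ through $P$. Now apply \eqref{eq:P1} and Lemma \ref{lem:liouville}.

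(b) Here $Y_d(k)=\emptyset$, so $Z_{d-1}(k)=\{P\}$. By \eqref{eq:strata}, any sequence of rational points tending to $P$ has an infinite subsequence in some $W_j$. By Lemma \ref{lem:liouville} this $j$ is admissible, and the constant of the sequence is at least $1+1/j\geq1+1/\mu$. Theorem \ref{thm:dense} with $j=\mu$ gives a curve on which this bound is attained.
\end{proof}

Together with Theorem \ref{thm:general}, this gives the following.

\begin{corollary}\label{cor:Q}
Let $X\subset\PP^N_k$ be a smooth hypersurface of degree $d\geq2$, with $N\geq N_0(d)$. There is a dense Zariski open subset $U\subset X$ such that McKinnon's conjecture holds at every point of $U(k)$, for every place $v$.

Suppose that $v$ is the only real place of $k$, and let $P\in U(k)$. Let $m$ be the largest multiplicity with which a real line meets $X$ at $P$. Then $\alpha(P,X)=m/(m-1)$, which is read as $1$ when $m=\infty$.
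\end{corollary}

\begin{proof}
Only the formula remains to be checked. If $m=\infty$ we are in case (a). Otherwise $j$ is admissible exactly when $Y_j(\RR)\neq\emptyset$, so $\mu=m-1$.
\end{proof}

\noindent\emph{Remark.} If $X$ has a point at every real place, then $U(k)$ is Zariski dense in $X$, by the two results quoted before \eqref{eq:N0}.

\section{Examples}

In this section $k=\QQ$, and $X$ is a hypersurface of degree $d$ with $N\geq N_0(d)$.

\subsection{All values occur}\label{sec:values}

Let $v=\infty$ and $2\leq m\leq d$. Take $F_1=y_N$. If $m=2$, let $F_2$ be positive definite. If $m\geq3$, take
$$F_2=y_1^2-y_2^2-\dots-y_{N-1}^2,\qquad F_a=y_1^{a-1}y_a\quad(3\leq a<m),\qquad F_m=y_1^m .$$
The forms of higher degree are arbitrary. Then $Y_m(\RR)=\emptyset$, while $F_1,\dots,F_{m-1}$ meet transversally at the real point $[1:1:0:\dots:0]$. Emptiness of $Y_m(\RR)$ and the existence of a transversal real point of $Y_{m-1}$ both survive small perturbations of the coefficients. By the proof of Theorem \ref{thm:general}(b), we may perturb to rational coefficients for which $X$ is smooth and $P$ is nondegenerate. Then $\alpha(P,X)=m/(m-1)$. The value $1$ is obtained in the same way from $F_a=y_{N-1}^{a-1}y_a$, $1\le a\le d$.

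Now let $m$ be odd and $d$ even, and take $F_d$ positive definite. Then $X(\RR)$ misses the hyperplane $x_0=0$, so every $\QQ$-rational curve $C\subset X$ has even degree. By \cite[Theorem 2.6]{MR2}, a finite $\alpha(P,C)$ is the quotient of $\deg C$ by an integer. If it equals $m/(m-1)$, then $m$ divides $\deg C$, and hence so does $2m$. Thus the degree $2\mu+2=2m$ in Theorem \ref{thm:main} is the least possible.

\subsection{A convex hypersurface}

Let $d$ be even and let $X$ be given by $x_0^d=x_1^d+\dots+x_N^d$. Its real locus bounds a strictly convex body, so $Z_1(\RR)=\{P\}$ and every other rational point lies in $W_1$. At a nondegenerate $P\in X(\QQ)$, Lemma \ref{lem:liouville} and Theorem \ref{thm:dense} give $\alpha(P,X)=2$ for every place $v$. Over $\QQ(\sqrt{-1})$ the same point has $\alpha=1$ at every place. So the real geometry governs the $p$-adic constants too, even though $P$ lies on $p$-adic lines for every $p$.

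\subsection{A degenerate point}\label{sec:degenerate}

Let $d\geq4$ be even, let $v=\infty$, and consider the smooth hypersurface
$$x_0^{d-1}x_1+x_1^d+\dots+x_N^d=0 .$$
Let $x=[x_0:y]\neq P$ be a rational point near $P$, written with coprime integer coordinates. Then $x_1\neq0$, so $|x_0|^{d-1}\ll\|y\|^d$. This says that $\dist_\infty(P,x)^dH(x)\gg1$, and so $\alpha(P,X)\geq d>2$. The formula of Theorem \ref{thm:main} therefore requires a hypothesis on $P$.

\begin{thebibliography}{BCFS}

\bibitem[BCFS]{BCFS} F. Bastianelli, C. Ciliberto, F. Flamini and P. Supino, \emph{Gonality of curves on general hypersurfaces}, J. Math. Pures Appl. 125 (2019), 94--118.

\bibitem[Bi]{Bi} B. J. Birch, \emph{Diagonal equations over $\mathfrak p$-adic fields}, Acta Arith. 9 (1964), 291--300.

\bibitem[Bra]{Bra} J. Brandes, \emph{Forms representing forms and linear spaces on hypersurfaces}, Proc. Lond. Math. Soc. 108 (2014), 809--835.

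\bibitem[Br]{Br} R. Brauer, \emph{A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. 51 (1945), 749--755.

\bibitem[BHB]{BHB} T. D. Browning and D. R. Heath-Brown, \emph{Forms in many variables and differing degrees}, J. Eur. Math. Soc. 19 (2017), 357--394.

\bibitem[FM]{FM} C. Frei and M. Madritsch, \emph{Forms of differing degrees over number fields}, Mathematika 63 (2017), 92--123.

\bibitem[H]{H} Z. Huang, \emph{Rational approximations on toric varieties}, Algebra Number Theory 15 (2021), 461--512.

\bibitem[K]{K} J. Koll\'ar, \emph{Rationally connected varieties over local fields}, Ann. of Math. 150 (1999), 357--367.

\bibitem[L]{L} J. M. Landsberg, \emph{Lines on projective varieties}, J. Reine Angew. Math. 562 (2003), 1--3.

\bibitem[LR]{LR} J. M. Landsberg and C. Robles, \emph{Lines and osculating lines of hypersurfaces}, J. Lond. Math. Soc. 82 (2010), 733--746.

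\bibitem[LMS]{LMS} B. Lehmann, D. McKinnon and M. Satriano, \emph{Approximating rational points on surfaces}, arXiv:2403.02480.

\bibitem[MMS]{MMS} C. Manon, D. McKinnon and M. Satriano, \emph{Curves of best approximation on wonderful varieties}, arXiv:2504.05213.

\bibitem[M1]{M1} D. McKinnon, \emph{A conjecture on rational approximations to rational points}, J. Algebraic Geom. 16 (2007), 257--303.

\bibitem[M2]{M2} D. McKinnon, \emph{Rational approximation on cubic hypersurfaces}, arXiv:2310.01640.

\bibitem[MR1]{MR1} D. McKinnon and M. Roth, \emph{Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}, Invent. Math. 200 (2015), 513--583.

\bibitem[MR2]{MR2} D. McKinnon and M. Roth, \emph{An analogue of Liouville's theorem and an application to cubic surfaces}, Eur. J. Math. 2 (2016), 929--959.

\bibitem[MS]{MS} D. McKinnon and M. Satriano, \emph{Approximating rational points on toric varieties}, Trans. Amer. Math. Soc. 374 (2021), 3557--3577.

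\end{thebibliography}

\end{document}
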